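\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\kk}{\mathcal{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\tH}{\widetilde H}
\newcommand{\tC}{\widetilde C}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\Match}{Match}

\title{KKM theorems beyond admissible selection structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sober\'on extended Komiya's theorem from matroids to selection structures whose parallel expansions are highly connected. We show that it suffices for certain links to have no rational homology in a single degree, prescribed by the syzygies of the family of large sets. In dimension $d$, this lowers the side of the square boards needed for chessboard complexes from about $3d/2$ to $d+1$, and the size of the cliques needed for matching complexes from $3d+2$ to $2d+2$. Both values are optimal. The method also gives a secretive version of the theorem.

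We then ask which selection structures satisfy Komiya's theorem. An elementary condition answers this up to a constant factor, while the exact question is undecidable for every $d\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

Many results in topological combinatorics have a colorful version, in which several families satisfy the hypothesis and the conclusion takes one set from each family. For the Knaster--Kuratowski--Mazurkiewicz (KKM) theorem \cite{KKM}, such a version was proved by Gale \cite{Gale}, and it underlies many results on envy-free division. Frick and Zerbib \cite{FZ} extended it to the covers of polytopes studied by Komiya \cite{Komiya}, and McGinnis \cite{McG} replaced the colors by a matroid.

The most general result in this line is due to Sober\'on \cite{Sob}. He works with a simplicial complex of allowed selections and a family of large sets, and he imposes a connectivity condition on every large set. The same axioms give Borsuk--Ulam-type theorems \cite{Sob2}. Related homological conditions appear in recent Helly and Carath\'eodory theorems \cite{BKZ,BP}. In another direction, the number of colors can be reduced at the price of a weaker conclusion \cite{MO}.

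In this paper we show that most of the connectivity is unnecessary. This gives optimal bounds for chessboard complexes and for matching complexes of complete graphs. We also study how close any hypothesis can come to being necessary.

\subsection{Syzygies in KKM results}

Let $W$ be a finite set, whose elements we call \emph{sources}. A \emph{selection structure} is a pair $\Sigma=(\kk,\LL)$, where $\kk$ is a simplicial complex on $W$ and $\LL\subseteq2^W$ is closed under taking supersets. We write $\kk[U]$ for the subcomplex induced on $U$. Throughout, $d\ge1$, and the faces of a polytope are its nonempty faces, including the polytope itself.

\begin{definition}
A family of closed sets $A^w_\tau\subseteq P$, indexed by $w\in W$ and the faces $\tau$ of a polytope $P$, is a \emph{$\Sigma$-Komiya cover} if for every face $\sigma$ and every $x\in\sigma$ the set
\[
U_\sigma(x)=\{w\in W: x\in A^w_\tau\text{ for some face }\tau\subseteq\sigma\}
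\]
belongs to $\LL$. We say that $\Sigma$ is \emph{$d$-Komiya} if the following holds for every $d$-dimensional polytope $P\subset\rr^d$, every such cover, all points $y^w_\tau\in\tau$, and every $p\in P$. There are $I\in\kk$ with $|I|=d+1$ and faces $\tau_w$, $w\in I$, such that
\[
p\in\conv\{y^w_{\tau_w}:w\in I\}\qquad\text{and}\qquad\bigcap_{w\in I}A^w_{\tau_w}\neq\emptyset .
\]
\end{definition}

Given nonempty finite sets $D_w$, the \emph{parallel expansion} $\kk(U;D)$ has as faces the sets $\{(w,a_w):w\in I\}$ with $I\in\kk[U]$ and $a_w\in D_w$. The structure $\Sigma$ is \emph{$d$-admissible} if, for every $U\in\LL$, all parallel expansions $\kk(U;D)$ are $(d-1)$-connected and all facets of $\kk[U]$ are facets of $\kk$.

\begin{theorem}[Sober\'on 2026 \cite{Sob}]\label{thm:sob}
Every $d$-admissible selection structure is $d$-Komiya.
\end{theorem}

In \cite{Sob} the set $I$ is a facet of $\kk$. To recover that form, take a point $x$ in the intersection and enlarge $I$ to a facet of $\kk[U_P(x)]$.

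Our hypothesis involves only some of the sets in $\LL$, and it is homological. Homology has rational coefficients unless stated otherwise. Recall that $\tH_{-1}(\{\emptyset\})=\qq$. For $U\in\LL$, consider the simplicial complex
\[
\LL^U=\{S\subseteq U: U\setminus S\in\LL\}.
\]

\begin{definition}
A set $U\in\LL$ is an \emph{$i$-syzygy} of $\LL$ if $\tH_{i-1}(\LL^U)\ne0$. The structure $\Sigma$ is \emph{$t$-resolvable} if
\[
\tH_{i-1}\bigl(\lk_{\kk[U]}F\bigr)=0
\]
whenever $U$ is an $i$-syzygy, $F\in\kk[U]$, and $i+|F|\le t$. We allow $F=\emptyset$.
\end{definition}

For example, the $0$-syzygies are the minimal sets of $\LL$. For $i=0$, the condition only asks that their induced complexes have no facets with $t$ or fewer vertices.

\begin{theorem}[Syzygy Komiya theorem]\label{thm:main}
Let $\Sigma=(\kk,\LL)$ be a selection structure.
\begin{enumerate}
\item[(a)] If $\Sigma$ is $d$-resolvable, then it is $d$-Komiya.
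\item[(b)] Suppose only that $\Sigma$ is $(d-1)$-resolvable. Given a $\Sigma$-Komiya cover of a $d$-dimensional polytope $P\subset\rr^d$, points $y^w_\tau\in\tau$, and $p\in P$, there is a point $x\in P$ with the following property. For every $q\in\rr^d$ there are $I\in\kk$ with $|I|=d$ and faces $\tau_w$, $w\in I$, such that
\[
p\in\conv\bigl(\{q\}\cup\{y^w_{\tau_w}:w\in I\}\bigr)\qquad\text{and}\qquad x\in\bigcap_{w\in I}A^w_{\tau_w}.
\]
\end{enumerate}
\end{theorem}

Admissible structures are resolvable (Lemma~\ref{lem:adm}), so part (a) contains Theorem~\ref{thm:sob}. Part (b) is a secretive version. It gives an envy-free division theorem for matroids with one secret guest, as asked for by McGinnis \cite{McG}; see Corollary~\ref{cor:cake}. Asking for one homology group at a time is in the spirit of Meshulam's Hall-type theorem \cite{Mesh}. A different connection between colorful theorems and free resolutions was found by Fl{\o}ystad \cite{Flo}.

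\subsection{Chessboards and matchings}

The matching complex $\Match(H)$ of a graph $H$ consists of the sets of pairwise disjoint edges. The chessboard complex is $\Match(K_{M,N})$. The structures of \cite{Sob} accept a subgraph $K_{a,b}$ as a large set only if $a+b\ge3d+2$, and a clique $K_a$ only if $a\ge3d+2$. These numbers come from the connectivity bounds of Bj\"orner, Lov\'asz, Vre\'cica, and \v Zivaljevi\'c \cite{BLVZ}. Those bounds are sharp \cite{SW}, so admissibility cannot give more. Theorem~\ref{thm:main} gives the whole range.

\begin{theorem}[Optimal chessboard and matching theorems]\label{thm:chess}
\leavevmode
\begin{enumerate}
\item[(a)] Let $a\le M$ and $b\le N$, and let $\LL$ consist of the subgraphs of $K_{M,N}$ that contain a copy of $K_{a,b}$. Then $(\Match(K_{M,N}),\LL)$ is $d$-Komiya if and only if $\min\{a,b\}\ge d+1$.
\item[(b)] Let $a\le N$, and let $\LL$ consist of the subgraphs of $K_N$ that contain a copy of $K_a$. Then $(\Match(K_N),\LL)$ is $d$-Komiya if and only if $a\ge2d+2$.
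\end{enumerate}
\end{theorem}

\subsection{Characterizing Komiya structures}

The statement one would most like to have is a checkable necessary and sufficient condition for being $d$-Komiya. We prove that there is one up to a constant factor, and that there is no exact one.

Call $\Sigma$ \emph{$d$-rainbow} if for all $U_0,\dots,U_d\in\LL$ there are distinct $w_i\in U_i$ with $\{w_0,\dots,w_d\}\in\kk$. Let $\LL_k$ be the family of sets $U$ such that, however $U$ is split into $k$ possibly empty parts, some part is in $\LL$. If $\LL$ consists of the sets of size greater than $m$, then $\LL_k$ consists of those of size greater than $km$.

\begin{theorem}[Approximate characterization]\label{thm:approx}
For each $d$ there is a constant $k=k(d)$ such that, for every selection structure,
\[
(\kk,\LL)\text{ is $d$-Komiya}\ \Longrightarrow\ (\kk,\LL)\text{ is $d$-rainbow}\ \Longrightarrow\ (\kk,\LL_k)\text{ is $d$-Komiya}.
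\]
\end{theorem}

\begin{theorem}[Undecidability]\label{thm:undec}
Fix $d\ge2$. The set of $d$-Komiya selection structures is not recursively enumerable. In particular, no algorithm decides whether a given structure is $d$-Komiya.
\end{theorem}

We collect the basic facts about resolvable structures in Section~\ref{sec:res}, and deduce Theorem~\ref{thm:chess} from Theorem~\ref{thm:main} in Section~\ref{sec:chess}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, Theorem~\ref{thm:approx} in Section~\ref{sec:approx}, and Theorem~\ref{thm:undec} in Section~\ref{sec:undec}. Section~\ref{sec:remarks} contains remarks and open problems.

\section{Resolvable selection structures}\label{sec:res}

We regard augmented simplicial chains $\tC$ as elements of the exterior algebra generated by the vertices. The boundary operator is the antiderivation that sends each vertex to $1$. Note that being $t$-resolvable depends only on the $t$-skeleton of $\kk$.

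\begin{lemma}\label{lem:adm}
Suppose that $(\kk,\LL')$ is $t$-admissible. Then it is $t$-resolvable. Moreover, if $(\kk,\LL)$ is $t$-resolvable, then so is $(\kk,\LL\cup\LL')$.
\end{lemma}

\begin{proof}
We use the homological form of a decomposition of Bj\"orner, Wachs, and Welker \cite{BWW}. Let $U\in\LL'$, and expand each source $w$ into two vertices $a_w,b_w$. In the basis $a_w$, $b_w-a_w$, we have a direct sum of chain complexes
\[
\tC\bigl(\kk(U;D)\bigr)=\bigoplus_{F\in\kk[U]}\Bigl(\bigwedge_{w\in F}(b_w-a_w)\Bigr)\wedge\tC\bigl(\lk_{\kk[U]}F\bigr),
\]
where the links are written in the vertices $a_w$. Therefore $\tH_{i-1}(\lk_{\kk[U]}F)$ is a summand of $\tH_{i-1+|F|}(\kk(U;D))$, which vanishes whenever $i+|F|\le t$. This proves the first claim, and also the second one for syzygies in $\LL'$. If $U\notin\LL'$, then $(\LL\cup\LL')^U=\LL^U$, and the condition holds by assumption.
\end{proof}

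The next lemma explains the word syzygy.

\begin{lemma}\label{lem:resolution}
There is a chain complex $\cdots\to R_1\to R_0\to R_{-1}$ of rational vector spaces, with a finite basis and a set $U_g\subseteq W$ for each basis element $g$, such that:
\begin{enumerate}
\item $R_{-1}=\qq$, and its basis element has $U_g=\emptyset$;
\item if $g\in R_i$ and $i\ge0$, then $U_g$ is an $i$-syzygy of $\LL$;
\item $\partial g$ involves only basis elements $h$ with $U_h\subseteq U_g$;
\item for $U\in\LL$, the subcomplex $R[U]$ spanned by the $g$ with $U_g\subseteq U$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J\subseteq\qq[z_w:w\in W]$ be the ideal generated by the monomials $\prod_{w\in U}z_w$, $U\in\LL$. The generators of its minimal multigraded free resolution have squarefree degrees. The number of them in homological degree $i$ and multidegree $U$ is $\dim\tH_{i-1}(\LL^U)$ \cite[Thm.~1.34]{MS}. Append the polynomial ring in degree $-1$ and set all variables equal to $1$. Then $R[U]$ is the component of multidegree $U$ of the augmented resolution. It is exact when $\prod_{w\in U}z_w\in J$.
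\end{proof}

Our examples take for $\LL$ the dependent sets of an auxiliary matroid. Their syzygies are known; see \cite{JV}.

\begin{lemma}\label{lem:matroid}
Let $\LL$ be the family of dependent sets of a matroid with rank function $r$. If $U$ is an $i$-syzygy of $\LL$, then $|U|-r(U)=i+1$.
\end{lemma}

\begin{proof}
The complex $\LL^U$ is the Alexander dual of the independence complex of $U$. Hence the latter has nonzero reduced cohomology in degree $|U|-i-2$. It is shellable and pure of dimension $r(U)-1$ \cite{Bj}, so $|U|-i-2=r(U)-1$.
\end{proof}

\section{Chessboard and matching complexes}\label{sec:chess}

\subsection{A vanishing lemma}

The following lemma uses Garland's method \cite{Gar}, which was applied to flag complexes by Aharoni, Berger, and Meshulam \cite{ABM}. For complete graphs and complete bipartite graphs, the statement follows from work of Bouc \cite{Bouc} and of Friedman and Hanlon \cite{FH}. We need it for all graphs.

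\begin{lemma}\label{lem:garland}
Let $G$ be a simple graph and $i\ge0$. Suppose that every matching of $G$ with $i$ edges is disjoint from at least $i+1$ edges of $G$. Then $\tH_{i-1}(\Match(G))=0$.
\end{lemma}

\begin{proof}
We may use real coefficients, with the matchings as an orthonormal basis. Let $c$ be an $(i-1)$-chain, viewed as an alternating function on ordered matchings with $i$ edges. For such a matching $\eta$, let $n(\eta)$ be the number of edges disjoint from it. Below, $\zeta$ ranges over the matchings with $i-1$ edges, each with a fixed order, and $e,f$ range over the edges disjoint from $\zeta$. Expanding the squares gives
\begin{align*}
\|\partial c\|^2&=\sum_\zeta\sum_{e,f}c(e\zeta)c(f\zeta),\\
\|\partial^*c\|^2&=\sum_\eta n(\eta)c(\eta)^2-\sum_\zeta\sum_{e\cap f=\emptyset}c(e\zeta)c(f\zeta).
\end{align*}
When we add these, only the pairs with $e\cap f\ne\emptyset$ remain. Since $G$ is simple, such a pair has $|e\cap f|=1$ if $e\neq f$, and $|e\cap f|=2$ if $e=f$. Therefore
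\[
\sum_\zeta\sum_{e\cap f\ne\emptyset}c(e\zeta)c(f\zeta)
=\sum_\zeta\sum_{v\in V(G)}\Bigl(\sum_{e\ni v}c(e\zeta)\Bigr)^2-\sum_\zeta\sum_ec(e\zeta)^2\ \ge\ -i\|c\|^2 .
\]
As $n(\eta)\ge i+1$, we get $\|\partial c\|^2+\|\partial^*c\|^2\ge\|c\|^2$. So every cycle orthogonal to the boundaries is zero, and the homology vanishes.
\end{proof}

\subsection{Selection structures from auxiliary matroids}

\begin{theorem}\label{thm:graphs}
Let $H$ be a simple graph with edge set $W$, and let $\LL$ be the family of dependent sets of a matroid on $W$. Suppose that, for every matching $\eta$ with at most $d$ edges, the edges that meet a vertex of $\eta$ form an independent set. Then $(\Match(H),\LL)$ is $d$-resolvable.
\end{theorem}

\begin{proof}
Let $U$ be an $i$-syzygy, and let $F\subseteq U$ be a matching with $i+|F|\le d$. The link of $F$ in $\Match(H)[U]$ is $\Match(G)$, where $G$ consists of the edges of $U$ disjoint from $F$.

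Let $\eta$ be a matching of $G$ with $i$ edges. The edges of $U$ that meet $F\cup\eta$ are independent, so there are at most $r(U)$ of them. By Lemma~\ref{lem:matroid}, at least $i+1$ edges of $U$ are disjoint from $F\cup\eta$. Now apply Lemma~\ref{lem:garland}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chess}]
If the inequality fails, then $K_{a,b}$, respectively $K_a$, has no matching with $d+1$ edges. Fix one copy of it. Put $A^w_\tau=P$ for its edges and $A^w_\tau=\emptyset$ for all other edges. This cover shows that the structure is not $d$-Komiya.

For the converse we use Kalai's hyperconnectivity matroid \cite{Kalai}, whose bipartite case is studied in \cite{KNN}. Let $(H,m)=(K_{M,N},d)$ in case (a) and $(H,m)=(K_N,2d)$ in case (b). Assign to each vertex $v$ a vector $\xi_v\in\qq^m$ so that any $m$ or fewer of them are linearly independent. A \emph{stress} on $U\subseteq W$ is a skew-symmetric matrix $(\rho_{uv})$, vanishing unless $uv\in U$, such that
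\[
\sum_v\rho_{uv}\xi_v=0\qquad\text{for every vertex }u .
\]
The sets that carry a nonzero stress are the dependent sets of a linear matroid. A row of a stress with at most $m$ nonzero entries must vanish.

Let $\eta$ be a matching with at most $d$ edges. In both cases, every vertex of $H$ has at most $m$ neighbors among the vertices of $\eta$. Consider a stress on the edges that meet $\eta$. The rows of the vertices outside $\eta$ vanish. By skew-symmetry, each remaining row has at most $m$ nonzero entries, so it vanishes too. By Theorems~\ref{thm:graphs} and~\ref{thm:main}, the complex $\Match(H)$ with the family of all dependent sets is $d$-Komiya.

It remains to check that $K_{d+1,d+1}$, respectively $K_{2d+2}$, is dependent. If $\lambda,\lambda'$ are linearly independent relations among the vectors $\xi_v$, then $\rho_{uv}=\lambda_u\lambda'_v-\lambda'_u\lambda_v$ is nonzero and satisfies the equations. In case (a), take one relation supported on each side of $K_{d+1,d+1}$. In case (b), the $2d+2$ vectors of the clique satisfy two independent relations.
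\end{proof}

The proof gives more. The stresses on an $a\times b$ subboard with $a,b>d$ form a space of dimension at least $(a-d)(b-d)$. So we may also declare large any set that misses fewer than $(a-d)(b-d)$ squares of such a subboard. By Lemma~\ref{lem:adm}, we may further add all the large sets of the admissible structures in \cite{Sob}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Discretizing a cover}\label{sec:setup}

The triangulation and degree argument in this subsection follows \cite{Sob}, with chains in place of continuous maps. We use it again in the next two sections.

Fix a $\Sigma$-Komiya cover of $P$ and points $y^w_\tau$. A \emph{label} is a pair $\alpha=(w,\tau)$. Its source is $w$, and we write $A_\alpha=A^w_\tau$ and $y_\alpha=y^w_\tau$. A set of labels is \emph{concurrent} if the corresponding sets $A_\alpha$ have a common point. Let $\Gamma$ be the parallel expansion of $\kk$ whose vertices are the labels.

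There are finitely many sets of labels. Hence the points $p$ that satisfy the conclusion in the definition of $d$-Komiya form a closed set, and the same is true for Theorem~\ref{thm:main}(b). We therefore always assume that $p$ is interior to $P$ and lies in no affine subspace spanned by $d$ or fewer points $y_\alpha$.

Let $\supp(v)$ be the smallest face of $P$ that contains $v$. Given a triangulation $\TT$ of $P$, a vertex $v$, and a simplex $\theta$ of $\TT$, put
\[
\Lambda(v)=\{(w,\tau):\tau\subseteq\supp(v),\ v\in A^w_\tau\},\qquad\Lambda(\theta)=\bigcup_{v\in\theta}\Lambda(v).
\]
The sources of $\Lambda(\theta)$ form a set in $\LL$. By compactness, we can take $\TT$ so fine that every $\Lambda(\theta)$ is concurrent.

Extend $\alpha\mapsto y_\alpha$ affinely to the full simplex on all labels. A $(d-1)$-cycle $z$ of this simplex maps into $\rr^d\setminus\{p\}$, so it has a winding number $\wind(z)\in\qq$ around $p$. The cochain $\omega=\wind\circ\,\partial$ is a cocycle. Its value $\omega(\alpha_0,\dots,\alpha_d)$ is $\pm1$ if $p\in\conv\{y_{\alpha_0},\dots,y_{\alpha_d}\}$, and $0$ otherwise.

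\begin{lemma}\label{lem:degree}
Let $\phi$ be a chain map from $\tC(\TT)$ to the chains on labels, defined in degrees at most $d-1$ and equal to the identity in degree $-1$. Suppose that $\phi(\theta)$ involves only labels in $\Lambda(\theta)$. Then, summing over the positively oriented $d$-simplices,
\[
\sum_\theta\wind\bigl(\phi(\partial\theta)\bigr)=1 .
\]
\end{lemma}

\begin{proof}
The sum is the winding number of $\phi(\partial P)$. If $\theta\subseteq\partial P$, then $\theta$ and the image of $\phi(\theta)$ both lie in the smallest face of $P$ that contains $\theta$. These faces are convex and miss $p$. By the acyclic carrier theorem, the image of $\phi(\partial P)$ is homologous to $\partial P$ in $\rr^d\setminus\{p\}$.
\end{proof}

\subsection{The chain map}

The induced subcomplexes $\Gamma[\Lambda(\theta)]$ need not be acyclic, so we cannot construct $\phi$ one simplex at a time. Instead, we factor it through a complex $\widehat R$ whose corresponding pieces are exact. We obtain $\widehat R$ from the resolution of $\LL$ by recording a choice of face for each source. Resolvability is what we need to map $\widehat R$ to $\tC(\Gamma)$.

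\begin{lemma}\label{lem:chain}
If $\Sigma$ is $t$-resolvable, there is a chain map $\phi:\tC(\TT)\to\tC(\Gamma)$, defined in degrees at most $t$ and equal to the identity in degree $-1$, such that $\phi(\theta)\in\tC(\Gamma[\Lambda(\theta)])$ for every $\theta$.
\end{lemma}

\begin{proof}
\emph{Step 1: the complex $\widehat R$.} Let $V$ be the rational vector space with the faces of $P$ as a basis. Let $\varepsilon:V\to\qq$ be the sum of the coordinates, and let $V_0=\ker\varepsilon$, which is nonzero. Let $Q$ be the complex $V_0\hookrightarrow V$, in degrees $1$ and $0$. Then $\varepsilon:Q\to\qq$ is a quasi-isomorphism. Order $W$, take $R$ from Lemma~\ref{lem:resolution}, and define
\[
\widehat R=\bigoplus_g\ g\otimes Q^{\otimes U_g}.
\]
If $g\in R_i$ and $\partial g=\sum_hc_hh$, the differential is
\[
\partial(g\otimes r)=\sum_hc_h\,h\otimes\varepsilon_{U_g\setminus U_h}(r)+(-1)^ig\otimes\partial r .
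\]
Here $\varepsilon_S$ applies $\varepsilon$ to the factors indexed by $S$. These are chain maps compatible with composition, so $\partial^2=0$.

Let $\Lambda$ be a set of labels whose sources form a set $U\in\LL$. Define a subcomplex $\widehat R[\Lambda]$ by using only the $g$ with $U_g\subseteq U$, and by replacing $V$ in the factor indexed by $w$ with the span of $\{\tau:(w,\tau)\in\Lambda\}$. Each of these smaller factors is still quasi-isomorphic to $\qq$ via $\varepsilon$. Filtering by the degree of $g$ shows that $\widehat R[\Lambda]\to R[U]$ is a quasi-isomorphism. Thus $\widehat R[\Lambda]$ is exact.

The complexes $\widehat R[\Lambda(\theta)]$ grow with $\theta$. By induction on skeleta, we get a chain map $\psi:\tC(\TT)\to\widehat R$, equal to the identity in degree $-1$, with $\psi(\theta)\in\widehat R[\Lambda(\theta)]$.

\smallskip
\emph{Step 2: standard maps.} As a vector space, $\widehat R$ is the direct sum of the pieces
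\[
E(g,F)=g\otimes V_0^{\otimes F}\otimes V^{\otimes(U_g\setminus F)},\qquad F\subseteq U_g .
\]
If $g\in R_i$, this piece has degree $i+|F|$. For $a=\sum a_\tau\tau\in V$, write $[w,a]=\sum a_\tau(w,\tau)$, so that $\partial[w,a]=\varepsilon(a)$. For a face $I$ of $\lk_{\kk[U_g]}F$, define $\Phi_I:E(g,F)\to\tC(\Gamma)$ by
\[
\Phi_I\Bigl(g\otimes\bigotimes_{w\in U_g}a_w\Bigr)=\Bigl(\prod_{w\in U_g\setminus(F\cup I)}\varepsilon(a_w)\Bigr)\bigwedge_{w\in F}[w,a_w]\wedge\bigwedge_{w\in I}[w,a_w].
\]
Extend linearly to define $\Phi_s$ for every chain $s$ of the link, and call these maps \emph{standard}. If $F\notin\kk$, the only standard map on $E(g,F)$ is zero. We need three properties.

\begin{enumerate}
\item[(i)] The assignment $s\mapsto\Phi_s$ is injective, and $\partial\circ\Phi_s=(-1)^{|F|}\Phi_{\partial s}$. The first claim holds because $V_0\ne0$ and different faces $I$ use different sources. The second holds because $\varepsilon(a_w)=0$ for $w\in F$.

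\item[(ii)] A component of the differential of $\widehat R$, followed by a standard map, is standard. There are two kinds of nonzero components. The first is $E(g,F)\to E(h,F)$ with $F\subseteq U_h$, and its composition with $\Phi_I$ is $c_h\Phi_I$. The second is $E(g,F)\to E(g,F\setminus\{w\})$, given up to sign by $V_0\hookrightarrow V$. Its composition with $\Phi_I$ is $\pm\Phi_{I\setminus\{w\}}$ if $w\in I$, and zero otherwise.

\item[(iii)] A standard map sends $E(g,F)\cap\widehat R[\Lambda]$ into $\tC(\Gamma[\Lambda])$. This is immediate from the formula.
\end{enumerate}

\smallskip
\emph{Step 3: the induction.} We construct a chain map $\Phi:\widehat R\to\tC(\Gamma)$ in degrees at most $t$ that is standard on each piece. In degree $-1$ we take the identity. Suppose that $\Phi$ is defined below degree $n\le t$, and let $g\in R_i$ with $i+|F|=n$.

By (ii), the map $\Phi\circ\partial$ on $E(g,F)$ equals $\Phi_z$ for some $(i-1)$-chain $z$ of $\lk_{\kk[U_g]}F$. Since $\partial\circ\Phi\circ\partial=0$, property (i) gives $\partial z=0$. If $F\notin\kk$, then $z=0$ and we set $\Phi=0$ on this piece. Otherwise $z=\partial s$ for some $s$, because $U_g$ is an $i$-syzygy and $i+|F|\le t$. We set $\Phi=(-1)^{|F|}\Phi_s$ on this piece. In both cases $\partial\circ\Phi=\Phi\circ\partial$.

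By (iii), the map $\phi=\Phi\circ\psi$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:chain} with $t=d$ in case (a) and $t=d-1$ in case (b). By Lemma~\ref{lem:degree}, there is a $d$-simplex $\theta$ such that the cycle $z=\phi(\partial\theta)$ of $\Gamma[\Lambda(\theta)]$ has nonzero winding number. Let $x$ be a common point of the sets $A_\alpha$, $\alpha\in\Lambda(\theta)$.

In case (a), we have $\omega(\phi(\theta))=\wind(z)\ne0$. So $p$ lies in the image of some $d$-dimensional face of $\Gamma[\Lambda(\theta)]$. This face gives $I$ and the faces $\tau_w$.

In case (b), the image of $z$ meets every ray from $p$, since the complement of a ray is contractible. Take the ray in direction $p-q$, or any ray if $q=p$. It meets the image of a $(d-1)$-dimensional face of $\Gamma[\Lambda(\theta)]$. Then $p$ is in the convex hull of $q$ and that image.
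\end{proof}

Secretive envy-free division goes back to Woodall \cite{Wood}; see also \cite{Asada}. As usual, we identify the divisions of a cake into $d+1$ intervals with the points of the simplex $\conv\{e_0,\dots,e_d\}$.

\begin{corollary}[Secretive division for matroids]\label{cor:cake}
Consider a matroid on a set of guests with closed preference sets. Suppose that, in every division into $d+1$ intervals, the guests who prefer some nonempty piece form a set of rank at least $d$. Then there is a division such that, whichever piece a secret guest takes, the other $d$ pieces can be given to an independent set of $d$ guests who prefer them.
\end{corollary}

\begin{proof}
The independent sets of size at most $d$ and the sets of rank at least $d$ form a $(d-1)$-admissible structure \cite{Sob}. Let $A^w_{e_i}$ be the set of divisions in which $w$ prefers piece $i$, and let the sets indexed by other faces be empty. Apply Lemma~\ref{lem:adm} and Theorem~\ref{thm:main}(b), with $p$ the barycenter and $q=e_i$ for each $i$.
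\end{proof}

\section{An approximate characterization}\label{sec:approx}

We need versions of the same-type lemma of B\'ar\'any and Valtr \cite{BV} and of Pach's selection theorem \cite{Pach} in which cardinality is replaced by a subadditive function.

Take finitely many open sets $B_\alpha\subseteq\rr^d$, and a monotone, subadditive, real function $\nu$ on sets of indices, with $\nu(\emptyset)=0$. For an open set $O$, put $\mu(O)=\nu(\{\alpha:B_\alpha\cap O\ne\emptyset\})$. We call such a function $\mu$ a \emph{weight}. Nonempty open sets $O_1,\dots,O_r$ \emph{surround} a point $c$ if $c\in\conv\{o_1,\dots,o_r\}$ for every choice of $o_j\in O_j$.

\begin{lemma}\label{lem:ham}
Given $r\le d$ open sets $O_j$ of positive weight, there is a hyperplane such that the part of each $O_j$ on each open side has weight at least $\mu(O_j)/2$. If $r\le d-1$, the hyperplane can be chosen through any given point.
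\end{lemma}

\begin{proof}
Consider the sphere of nonzero affine functions $u$ up to positive scaling. In the second case, use only those that vanish at the given point. The sphere has dimension at least $r$. The set $Z_j$ of functions with $\mu(O_j\cap\{u>0\})\ge\mu(O_j)/2$ is open. Hyperplanes have empty interior, so subadditivity shows that $Z_j$ and $-Z_j$ cover the sphere.

Let $f_j\ge0$ be continuous and positive exactly on $Z_j$. The Borsuk--Ulam theorem gives $u$ with $f_j(u)=f_j(-u)$ for all $j$. Then $u,-u\in Z_j$ for all $j$, and $\{u=0\}$ is the required hyperplane.
\end{proof}

\begin{lemma}\label{lem:reduce}
For $r\ge d+1$ there is $\gamma=\gamma(d,r)>0$ with the following property. If $r$ open sets of weight at least $m>0$ surround $c$, then some $d+1$ open sets of weight at least $\gamma m$ surround $c$.
\end{lemma}

\begin{proof}
Assume that $c=0$. Choose $d$ of the sets and prescribe a sign for each. Split $d-1$ of them by a hyperplane through $0$, as in Lemma~\ref{lem:ham}, and keep the heavier part of the last one. By keeping the appropriate parts of the others, we get a linear function that has the prescribed sign on each of the $d$ shrunken sets. Do this for all $2^d\binom rd$ choices. Each step at most halves the weights.

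Now any $d$ vectors taken from the convex hulls of different sets are linearly independent, because a linear function with the signs of a supposed relation rules it out. Hence their determinant has a constant nonzero sign. Choose one point in each set. By Carath\'eodory's theorem, $0$ is in the convex hull of $d+1$ of them. By Cramer's rule, this depends only on the signs of the determinants. So the corresponding $d+1$ sets surround $0$.
\end{proof}

\begin{lemma}\label{lem:select}
There is $\beta=\beta(d)>0$ such that, for every nonzero weight $\mu$ on $\rr^d$, some point is surrounded by $d+1$ open sets of weight at least $\beta\mu(\rr^d)$.
\end{lemma}

\begin{proof}
We use induction, starting from the trivial case $d=0$. Let $\pi:\rr^d\to\rr^{d-1}$ be a projection. The function $\mu\circ\pi^{-1}$ is the weight defined by the sets $\pi(B_\alpha)$. So there are $d$ open sets of weight at least $\beta(d-1)\mu(\rr^d)$ whose projections surround a point $c'$. Split them by a hyperplane as in Lemma~\ref{lem:ham}.

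The convex hull of any transversal of the $d$ positive parts meets the line $\pi^{-1}(c')$ on the positive side, and likewise for the negative parts. Hence the line crosses the hyperplane, and the $2d$ parts surround the crossing point. Lemma~\ref{lem:reduce} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Suppose that $\Sigma$ is $d$-Komiya, and let $U_0,\dots,U_d\in\LL$. Let $P=\conv\{e_0,\dots,e_d\}$. Put $A^w_{e_i}=P$ for $w\in U_i$, and let all other sets be empty. Taking for $p$ the barycenter gives the required representatives.

Now suppose that $\Sigma$ is $d$-rainbow. Then every set in $\LL$ has at least two elements. For a set of labels, let $\nu$ be the least number of sets outside $\LL$ that cover its sources. This is finite, monotone, and subadditive, and $\nu\ge2$ means that the sources form a set in $\LL$. Choose $k\ge2/(\beta\gamma)$, where $\beta=\beta(d)$ and $\gamma=\gamma(d,(d+1)^2)$. Discretize a $(\kk,\LL_k)$-Komiya cover as in Section~\ref{sec:setup}. Then $\nu(\Lambda(v))>k$ for every vertex $v$.

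Fix $\delta>0$, let $B_\alpha$ be the open $\delta$-ball around $y_\alpha$, and let $\mu_\theta$ be the weight defined by the labels in $\Lambda(\theta)$. By Lemma~\ref{lem:select}, for each vertex $v$ there is a point $c_v$ surrounded by $d+1$ open sets of $\mu_v$-weight at least $\beta k$. Each of these sets meets a ball $B_\alpha$ with $\alpha\in\Lambda(v)$. So $c_v$ is within $\delta$ of some point $z_v\in\supp(v)$.

The piecewise linear map $v\mapsto z_v$ sends each face of $P$ into itself, so it is onto (see \cite{Sob}). Hence there is a $d$-simplex $\theta$ such that $\conv\{c_v:v\in\theta\}$ contains a point $p'$ within $\delta$ of $p$. The $(d+1)^2$ open sets chosen at the vertices of $\theta$ surround $p'$. By Lemma~\ref{lem:reduce}, so do $d+1$ open sets $O_0,\dots,O_d$ of $\mu_\theta$-weight at least $2$.

For each $i$, the labels in $\Lambda(\theta)$ whose balls meet $O_i$ have a source set in $\LL$. The rainbow property now gives a $d$-dimensional face of $\Gamma[\Lambda(\theta)]$ whose image is within $2\delta$ of $p$. There are finitely many faces, so for small $\delta$ the image contains $p$.
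\end{proof}

\section{Undecidability}\label{sec:undec}

We encode the contractibility of a sphere in a selection structure, and then reduce from the word problem. Contractibility was used in a similar way by Gafni and Koutsoupias \cite{GK} in distributed computing.

Let $d\ge2$, and let $X$ be a finite connected $d$-dimensional complex with a distinguished oriented $d$-simplex $\Delta=\{c_0,\dots,c_d\}$. Let $B$ be $X$ with the interior of $\Delta$ removed. The sources are the triples $(b,i,j)$, where $b$ is a vertex of $X$ and $i,j\in\{0,\dots,d\}$, except that for $b=c_l$ we allow only $i=l$. We call $b$ the \emph{base} and $i$ the \emph{color} of the source.

A set of $d+1$ sources is \emph{forbidden} if it has all $d+1$ colors and its bases form a face of $B$. Let $\kk$ consist of the sets of at most $d+1$ sources that are not forbidden. Let $U_b$ be the set of sources with base $b$, and let $\LL$ consist of the sets that contain some $U_b$. Write $\Sigma_X=(\kk,\LL)$.

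\begin{lemma}\label{lem:fail}
If $\partial\Delta$ is null-homotopic in $B$, then $\Sigma_X$ is not $d$-Komiya.
\end{lemma}

\begin{proof}
Take $P=\Delta$ and a map $f:\Delta\to B$ that is the identity on $\partial\Delta$. Let $C_b$ be the closed set of points $x$ such that $f(x)$ has a largest barycentric coordinate at $b$. For $w=(b,i,j)$, put $A^w_{c_i}=C_b$, and let all other sets be empty. Every point of $P$ lies in some $C_b$, and every point of a proper face $\sigma$ lies in some $C_{c_i}$ with $c_i\in\sigma$. So this is a $\Sigma_X$-Komiya cover.

Let $p$ be the barycenter. A set $I$ as in the conclusion would have all $d+1$ colors. If $x$ is the common point, its bases would lie in the smallest face of $B$ containing $f(x)$. So $I$ would be forbidden.
\end{proof}

The \emph{degree on $\Delta$} of a map $S^d\to X$ is the coefficient of $\Delta$ in the image of the fundamental class. These degrees form a subgroup of $\zz$.

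\begin{lemma}\label{lem:hold}
If $\Sigma_X$ is not $d$-Komiya, then some map $S^d\to X$ has degree $1$ on $\Delta$.
\end{lemma}

\begin{proof}
Discretize a counterexample as in Section~\ref{sec:setup}, taking for $\TT$ a barycentric subdivision. Its vertices have types $j(v)\in\{0,\dots,d\}$ that are distinct on each simplex. Since we have a counterexample,
\begin{itemize}
\item[$(*)$] $\omega$ vanishes on any $d+1$ labels of $\Lambda(\theta)$ whose sources are distinct and do not form a forbidden set.
\end{itemize}
For each vertex $v$, choose $b(v)$ so that every source in $U_{b(v)}$ occurs in $\Lambda(v)$. Call $v$ \emph{ordinary} if $b(v)\notin\Delta$.

Suppose that $\theta$ has an ordinary vertex. We claim that $\omega(\alpha_0,\dots,\alpha_d)$ is the same for all choices of labels $\alpha_i\in\Lambda(\theta)$ of color $i$. Replace $\alpha_i$ by a label $\alpha_i'$ of the same color and a different source. In the cocycle identity for these $d+2$ labels, the terms that contain both $\alpha_i$ and $\alpha_i'$ vanish by $(*)$. So the value does not change. If $\alpha_i$ and $\alpha_i'$ have the same source, we pass through a label with another source of color $i$. This proves the claim.

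Call this value the \emph{sign} of $\theta$. In particular, each ordinary vertex $v$ has a sign $s(v)\in\{0,\pm1\}$, which it shares with every simplex that contains it. If $v\in\partial P$, then $s(v)=0$, since the points of its labels lie in a proper face.

If $\theta$ has nonzero sign, then $b(\theta)$ is a face of $B$. Indeed, $b(\theta)$ has at most $d+1$ elements, and at least one of them is outside $\Delta$. So we can choose one label of each color in $\Lambda(\theta)$ in such a way that their bases are exactly the elements of $b(\theta)$. By $(*)$, their sources form a forbidden set.

Define a simplicial map $\ell:\TT\to\Delta$ by $\ell(v)=c_0$ if $v$ is ordinary, and $\ell(v)=b(v)$ otherwise. For a positively oriented $d$-simplex $\theta$, let $o(\theta)\in\{0,\pm1\}$ be the coefficient of $\Delta$ in $\ell(\theta)$. If $\ell(v)=c_i$, choose a label $\alpha_v\in\Lambda(v)$ with source $(b(v),i,j(v))$. The map $v\mapsto\alpha_v$ induces a chain map $\phi$ as in Lemma~\ref{lem:degree}, and it uses distinct sources on each simplex.

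By $(*)$, we have $\omega(\phi(\theta))=0$ if $o(\theta)=0$ or if $\theta$ has no ordinary vertex. Otherwise, $\omega(\phi(\theta))$ is $o(\theta)$ times the sign of $\theta$. For $s=\pm1$, let $N_s$ be the sum of $o(\theta)$ over the $d$-simplices of sign $s$. Lemma~\ref{lem:degree} gives
\[
N_1-N_{-1}=1 .
\]

Finally, put $f_s(v)=b(v)$ if $v$ is ordinary with sign $s$, and $f_s(v)=\ell(v)$ otherwise. On a simplex of sign $s$, the map $f_s$ equals $b$, and its image is a face of $B$. On every other simplex it equals $\ell$. So $f_s:\TT\to X$ is simplicial and agrees with $\ell$ on $\partial P$. Gluing $\ell$ and $f_s$ along $\partial P$ gives a map $S^d\to X$ of degree $N_s$ on $\Delta$. Hence $N_1-N_{-1}=1$ is also such a degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
By the Novikov--Boone theorem \cite{Boone}, there is a finitely presented group $\Pi$ with unsolvable word problem. The words equal to $1$ in $\Pi$ are recursively enumerable, so the remaining words are not.

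Let $Y$ be the presentation complex of $\Pi$. Given a word $u$, attach $S^1\times S^{d-1}$ to $Y$ by a mapping cylinder that sends $S^1\times\{*\}$ along the loop $u$. A triangulation $X$ of this space can be computed from $u$. Take for $\Delta$ a small simplex in the open top cell $e$ of $S^1\times S^{d-1}$. Collapsing the cylinder gives
\[
X\simeq(Y\vee S^{d-1})\cup e,\qquad B\simeq Y\vee S^{d-1},
\]
and $\partial\Delta$ corresponds to the attaching map of $e$. We show that $\Sigma_X$ is $d$-Komiya if and only if $u\ne1$, which proves the theorem.

The attaching map is a composition $\partial e\to S^1\vee S^{d-1}\to Y\vee S^{d-1}$. If $u=1$, we may homotope the second map so that it collapses $S^1$. It then extends over $S^1\times S^{d-1}$ by the projection to $S^{d-1}$. So $\partial\Delta$ is null-homotopic in $B$, and Lemma~\ref{lem:fail} applies.

Suppose that $u\ne1$. The projection $S^1\times S^{d-1}\to S^1$ induces a retraction $X\to Y$. Pull back the universal cover of $Y$ along it, and consider the integral cellular chains of the resulting cover of $(Y\vee S^{d-1})\cup e$. For suitable lifts $\tilde e$ of $e$ and $\tilde s$ of the sphere $S^{d-1}$, we have $\partial\tilde e=\pm(u-1)\tilde s$. The boundaries of the cells over $Y$ do not involve any translate of $\tilde s$.

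A map $S^d\to X$ lifts to the cover because $d\ge2$. The coefficient $\lambda\in\zz\Pi$ of $\tilde e$ in the resulting cycle satisfies $\lambda(u-1)=0$. So $\lambda$ is constant on the cosets of $\langle u\rangle$. The sum of its coefficients is therefore zero if $u$ has infinite order, and a multiple of the order otherwise. Up to sign, this sum is the degree on $\Delta$. So the degree is never $1$, and $\Sigma_X$ is $d$-Komiya by Lemma~\ref{lem:hold}.
\end{proof}

\section{Remarks}\label{sec:remarks}

\subsection{Sparse complexes}

Fix $0<\delta<1$, let $|W|=n$ be large, and let $\LL$ consist of the sets with at least $\delta n$ elements. In a $d$-admissible structure, every face with at most $d$ vertices extends in more than $(1-\delta)n$ ways. Otherwise it would be a facet of $\kk[U]$ for some $U\in\LL$. So $\kk$ has $\Omega(n^{d+1})$ faces.

In contrast, $O(n)$ faces suffice for the structure to be $d$-Komiya. Take $Cn$ independent random $(d+1)$-subsets of $W$ as facets. For given $d+1$ sets of size at least $\delta n/k(d)$, the probability that no facet represents them is at most $e^{-cCn}$, where $c=c(d,\delta)>0$. There are at most $2^{(d+1)n}$ choices of sets, so Theorem~\ref{thm:approx} applies when $C$ is large.

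\subsection{Open problems}

Our value of $k(d)$ is very large, and we do not know its true growth. Lemma~\ref{lem:garland} uses the fact that two edges share at most one vertex, so we leave open the analogue of Theorem~\ref{thm:chess} for hypergraphs. Finally, none of the large sets in our chessboard structures can be covered by $d$ rows and $d$ columns. We do not know whether the chessboard complex is $d$-Komiya when all sets with this property are declared large.

\end{document}
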